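# Nuclear Attenuation in the Two-Scale Model with an Arbitrary String–Nucleon Cross Section

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Two-Scale Model has been fitted to nuclear attenuation data with a few assumed forms of the string–nucleon cross section. Here it is treated for all non-decreasing cross sections at once, with arbitrary event-by-event fluctuations. A closed inequality between the attenuation and the mean formation length is derived. It holds for every nuclear density and, in the optical limit, is the best possible for a given transverse size and peak density. The HERMES $\pi^+$ data on $^{84}$Kr at $\nu\simeq22$ GeV then require, at 95% confidence, a formation length above 2.0 fm and a mean initial cross section below 9.6 mb (6.6 mb if it does not fluctuate). Smooth growth of the cross section is shown to give exactly the same attenuation as a suitable sudden formation process. For uniform nuclei, the exact ranges of predictions for heavier targets and higher energies are obtained.

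## 1 Introduction

A hadron produced in deep inelastic scattering (DIS) on a nucleus can be absorbed before it is fully formed. Nuclear attenuation (NA), measured by the ratio of multiplicities on a nucleus and on deuterium, therefore tells us how fast a string acquires the hadronic cross section.

The Two-Scale Model [1] describes this growth by two steps. Akopov, Grigoryan and Akopov [2] replaced them by four smooth functions and fitted the HERMES pion data [3]. Their best fit has $\chi^2/{\rm d.o.f.}=1.4$ and an initial cross section $\sigma_q=0.46$ mb. Since $\sigma_q$ was small in every version, they concluded that color transparency takes place.

The fit was later extended to the data of Ref. [4] in Refs. [5, 6], but the answer still depends on the function chosen. Ref. [6] finds $\sigma_q=2.34\pm0.14$ mb with one function and $0.00\pm0.02$ mb with another, at reduced $\chi^2$ of 0.54 and 0.66. Transport calculations favor linear growth over a constant or quadratic law [7]. Other descriptions use sudden formation at a random point with a prescribed distribution [8]–[11]. Recent work on exclusive reactions also compares prescribed laws [12]. Descriptions by parton energy loss or modified fragmentation functions [13] are not considered here.

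In this work we find what the model implies when no growth law, formula for the formation time, or distribution of that time is assumed. We do not perform a new global fit. We derive limits which every such fit must obey and show in which sense they cannot be improved. To our knowledge these limits are new.

Section 2 recalls the model, and Section 3 extends it to arbitrary cross sections. Section 4 removes the dependence on the shape of the nuclear density and contains the main inequality. Section 5 relates smooth growth to sudden formation. Section 6 connects different targets and energies. The HERMES data are used in Section 7, and Section 8 lists the conclusions.

## 2 The Two-Scale Model

Let $\sigma(l)$ be the string–nucleon cross section at distance $l$ from the DIS point $(\mathbf b,x)$. The survival probability is [1, 2]

$$P_A[\sigma]=\int d^2b\,dx\,\rho(\mathbf b,x)\Big[1-\int_0^\infty dl\,\sigma(l)\rho(\mathbf b,x+l)\Big]^{N},\qquad N=A-1. \tag{1}$$

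The density $\rho$ is normalized to one. We assume $\sigma_h\int\rho\,dx\le1$, where $\sigma_h$ is the hadron–nucleon cross section, so that the bracket is a probability.

Put $n=N\rho$. In the *optical form* of (1) the power is replaced by $\exp(-\int\sigma n\,dl)$. Since $1-y\le e^{-y}$, this replacement can only increase $P_A$.

In Ref. [1] the cross section takes three successive values, $\sigma_q$, $\sigma_s$ and $\sigma_h$. Ref. [2], partly following Ref. [14], uses

$$\sigma(l)=\sigma_q+(\sigma_h-\sigma_q)\,\phi\big((l/\tau)^p\big),\qquad \phi(y)=\min(y,1)\ \text{ or }\ 1-e^{-y},\qquad p=1,2. \tag{2}$$

The length $\tau$ is proportional to the photon energy $\nu$ and depends on the energy fraction $z$ of the hadron.

## 3 Inclusion of arbitrary growth and of fluctuations

We call any non-decreasing, right-continuous function with $0\le\sigma(l)\le\sigma_h$ a *history*. A *model* is any probability distribution of histories that does not depend on the target or on the DIS point. Averages over it are written $\langle\cdots\rangle$, and

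$$P_A=\langle P_A[\sigma]\rangle,\qquad R_A=P_A/P_{\rm D},$$

where $R_A$ is the measured ratio and D denotes deuterium.

This class contains the fitted versions of Refs. [2, 5, 6] and the absorption factors of Refs. [8]–[10]. The average may include the spread of $z$, $\nu$ and $Q^2$ within an experimental bin.

Define

$$\sigma_q=\sigma(0),\qquad \bar\sigma(l)=\langle\sigma(l)\rangle,\qquad F(l)=\frac{\bar\sigma(l)}{\sigma_h},\qquad \bar\tau=\int_0^\infty[1-F(l)]\,dl. \tag{3}$$

We regard $F$ as a distribution function on $[0,\infty]$, with any missing weight placed at infinity. Its mean $\bar\tau$ is the formation length. For sudden formation, $\sigma=\sigma_h\theta(l-\tau)$, it is the usual $\langle\tau\rangle$. For the linear law in (2) it equals $(1-\sigma_q/\sigma_h)\tau/2$.

Let $U_A(\tau)=P_A[\sigma_h\theta(l-\tau)]$. This function is continuous and non-decreasing, with $U_A(\infty)=1$. For every model and every density,

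$$P_A[\bar\sigma]\ \le\ P_A\ \le\ \int U_A(\tau)\,dF(\tau). \tag{4}$$

Indeed, (1) is a convex functional of $\sigma$, so Jensen's inequality gives the left side. This is the familiar increase of transparency by fluctuations [15]. For the right side, write one history as an average of steps,

$$\sigma(l)=\int\sigma_h\theta(l-\tau)\,\frac{d\sigma(\tau)}{\sigma_h}.$$

Apply Jensen's inequality to this average, and then average over histories.

The left limit in (4) is reached by the model without fluctuations. The right limit is reached by sudden formation with distribution $F$. Each is reached on all targets simultaneously.

We can now state exactly what one measurement says about the cross section. Let $U_A(0)<P_A<1$, and choose a distance $l_0$ with $U_A(l_0)<1$. Then

$$s_-\ \le\ \bar\sigma(l_0)\ \le\ \sigma_h\min\Big\{1,\ \frac{1-P_A}{1-U_A(l_0)}\Big\}, \tag{5}$$

where $s_-$ is the smallest $s\in[0,\sigma_h]$ for which $P_A[s+(\sigma_h-s)\theta(l-l_0)]\le P_A$.

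The upper limit follows from the right side of (4), which gives $1-P_A\ge F(l_0)[1-U_A(l_0)]$. For the lower limit take $s=\bar\sigma(l_0)$. Then $\bar\sigma(l)\le s+(\sigma_h-s)\theta(l-l_0)$ for all $l$, and the left side of (4) gives $s\ge s_-$.

Neither limit can be improved:

- If $P_A\ge U_A(l_0)$, a mixture of steps at $l_0$ and at infinity reaches the upper limit. Otherwise a single step before $l_0$ reaches it.
- If $s_->0$, the lower limit is approached by the two-level history with its jump just beyond $l_0$. If $s_-=0$, it is reached or approached by moving the jump beyond $l_0$.

In particular, there is no positive lower limit on $\sigma_q$. This remains true for any set of data with finite errors, because setting $\sigma=0$ on $[0,\epsilon)$ changes each $P_A$ by at most $\epsilon\,\sigma_h\max n$. A fitted nonzero $\sigma_q$ thus depends on the assumed law, while an upper limit need not.

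## 4 Density-independent version of the limits

Suppose that $n\le n_0$ everywhere. Let $\overline{b^2}$ be the mean square transverse radius of $\rho$, and put

$$t=\frac{N}{2\pi\overline{b^2}}.$$

For a spherical nucleus $t=3N/(4\pi r_{\rm rms}^2)$.

**Main inequality.** *For every model, every such density and every $0<\gamma\le1$,*

$$1-P_A\ \ge\ \gamma\left[1-\sqrt{\frac{n_0\bar\tau+v(\gamma)/\sigma_h}{t}}\,\right],\qquad v(\gamma)=\frac32-\frac1\gamma-\frac{(1-\gamma)^2}{\gamma^2}\ln(1-\gamma). \tag{6}$$

*In the optical form, the supremum of the right side over $\gamma$ is the best possible bound in terms of $N$, $\overline{b^2}$, $n_0$, $\sigma_h$ and $\bar\tau$.*

**Derivation.** Consider first a single step at $\tau$. Let $T(\mathbf b)=\int n\,dx$, and let $y=\int_x^\infty n\,dx'$ be the thickness ahead of the DIS point. At most $n_0\tau$ of this thickness is crossed before the step. Changing variables from $x$ to $y$ and using the optical form as a bound, we obtain

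$$N[1-U_A(\tau)]\ge\int d^2b\int_0^{T}dy\,\big[1-e^{-\sigma_h(y-n_0\tau)_+}\big]=\frac1{\sigma_h}\int d^2b\;W\big(\sigma_h(T-n_0\tau)\big). \tag{7}$$

Here $y_+=\max(y,0)$, and $W(\xi)=\xi-1+e^{-\xi}$ for $\xi>0$, with $W=0$ otherwise.

The function $W$ is convex and lies above its tangents. Thus for $0\le q\le1$ and all $\xi$,

$$W(\xi)\ge q\xi-K(q),\qquad K(q)=q+(1-q)\ln(1-q). \tag{8}$$

Equality holds at $\xi=-\ln(1-q)$, and also for $q=0$, $\xi\le0$.

As in the Chebyshev–Markov method for moment problems [16], we choose the slope so that only the known moments of $T$ enter. With $q(b)=\gamma(1-b^2/B^2)_+$,

$$\int qT\,d^2b\ge N\gamma\Big(1-\frac{\overline{b^2}}{B^2}\Big),\qquad \int q\,d^2b=\frac{\pi B^2\gamma}{2},$$

$$\int K(q)\,d^2b=\frac{\pi B^2}{\gamma}\int_0^\gamma K(q)\,dq=\frac{\pi B^2\gamma}{2}\,v(\gamma).$$

Substitution in (7) gives

$$1-U_A(\tau)\ge\gamma\Big[1-\frac{\overline{b^2}}{B^2}-\frac{\pi B^2}{2N}\Big(n_0\tau+\frac{v(\gamma)}{\sigma_h}\Big)\Big]. \tag{9}$$

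Maximizing over $B$ yields (6) for a single step. For a general model, integrate this result with $dF(\tau)$ and use (4). The square root is concave and the mean of $F$ is $\bar\tau$, so (6) follows.

**Optimality.** Take a single step at $\tau=\bar\tau$. If $n_0\tau\ge t$, the supremum in (6) is zero. A flat disc of density $n_0$ with $T=t$ has the prescribed moments. Its length is $t/n_0\le\tau$, so it gives $P_A=1$.

If $n_0\tau<t$, let $(\gamma,B)$ maximize (9). Take a body of revolution of constant density $n_0$, consisting of one segment at each $b<B$, with

$$T(b)=n_0\tau-\sigma_h^{-1}\ln[1-q(b)]. \tag{10}$$

For this body (7) and (8) are equalities, and no matter lies beyond $B$.

It remains to check its moments. Regard $N$ times the right side of (9) as a function of $\gamma$ and $\beta=\gamma/B^2$. Its derivatives with respect to $\gamma$ and $\beta$ are

$$N-\int T\,d^2b\qquad\text{and}\qquad\int b^2T\,d^2b-N\overline{b^2}.$$

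If the maximum has $\gamma<1$, both vanish and the body has the prescribed moments. If it has $\gamma=1$, the second vanishes and the first is non-negative. The missing matter is then put in an arbitrarily thin needle on the axis, where $q=1$, and equality holds in the limit. This completes the proof.

The extremal body is not spherical, but little is lost for a sphere at small $\bar\tau$. For the uniform krypton nucleus of Section 7, the bound at $\bar\tau=0$ is $P_A\le0.47$, and the exact value is 0.44.

Three consequences will be used. First, $v(1)=1/2$, so

$$\boxed{\ \bar\tau\ \ge\ \frac1{n_0}\Big(tP_A^2-\frac1{2\sigma_h}\Big)\ } \tag{11}$$

Second, the same choice gives $U_A(0)\le(2\sigma_ht)^{-1/2}$. For $2\sigma_ht>1$, the upper limit in (5) then implies

$$\langle\sigma_q\rangle\le\sigma_h\,\frac{1-P_A}{1-(2\sigma_ht)^{-1/2}}. \tag{12}$$

Third, suppose that $\sigma_q$ is the same in all events, as in the fits [2, 5, 6]. The later growth may still fluctuate. Then $P_A$ is at most the survival probability for the constant cross section $\sigma_q$. Apply (6) with $\sigma_h\to\sigma_q$, $\bar\tau=0$ and $\gamma=2/3$, for which $v=\frac14\ln3$. For $P_A>1/3$ this gives

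$$\sigma_q\le\frac{\ln3}{t\,(3P_A-1)^2}. \tag{13}$$

## 5 Smooth growth and sudden formation

In this section and the next we use the optical form. Fix a trajectory in an arbitrary nucleus, and let $n(l)$ be the density along it. Put

$$S(l)=e^{-\int_0^l\sigma n\,dl'},\qquad E(l)=e^{-\sigma_h\int_l^\infty n\,dl'},\qquad G(l)=1-\Big\langle\Big(1-\frac{\sigma(l)}{\sigma_h}\Big)S(l)\Big\rangle. \tag{14}$$

Both factors in the average are non-increasing and lie in $[0,1]$. Hence $G$ is a distribution function on $[0,\infty]$. It satisfies the exact identity

$$\langle S(\infty)\rangle=\int E(\tau)\,dG(\tau). \tag{15}$$

To see this, note that $(SE)'=(\sigma_h-\sigma)nSE=(1-\sigma/\sigma_h)SE'$. Integration and averaging give $\langle S(\infty)\rangle=E(0)+\int_0^\infty(1-G)E'\,dl$. Integration by parts turns this into (15).

The right side of (15) describes a string that is never absorbed and that turns suddenly into a full hadron. By (14), the conversion happens at the first of two events. One is spontaneous, with distribution function $\sigma(l)/\sigma_h$. The other is a collision, with cross section $\sigma(l)$.

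This process gives the same $P_A$ as gradual growth for every density and every energy. If collisions may trigger formation, absorption data therefore cannot show that an individual string grows gradually. This does not conflict with Ref. [7], which compares particular laws at given formation times.

Now take uniform spheres with a common density $n$ and diameter $L$, the geometry used for the analytic estimates of Ref. [9]. Let $\lambda=1/(n\sigma_h)$. Up to the exit point, $\bar S=\langle S\rangle$ and $G$ are the same on all trajectories in all nuclei. From here on these symbols denote the functions for infinite matter. They obey

$$\bar S+\lambda\bar S'=1-G. \tag{16}$$

Since $E=1$ beyond the exit point, at fixed energy every model is equivalent to an ordinary sudden-formation model [8] with the single distribution $G$.

Chords longer than $l$ cover the area $\pi(L^2-l^2)/4$. Dividing by the volume gives the distribution $w_L$ of path lengths, so

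$$P(L)=\int_0^\infty w_L(l)\bar S(l)\,dl,\qquad w_L(l)=\frac{3(L^2-l^2)_+}{2L^3}. \tag{17}$$

For a step, $\bar S=e^{-(l-\tau)_+/\lambda}$, and integration gives

$$1-U(\tau;L)=\frac3{d^3}\Big[(d+1)\Big(1-u+\frac{u^2}2-e^{-u}\Big)-\frac{u^3}6\Big],\qquad d=\frac L\lambda,\quad u=\frac{(L-\tau)_+}\lambda. \tag{18}$$

By (15), every model has $P(L)=\int U(\tau;L)\,dG(\tau)$. Conversely, every distribution $G$ defines a model. This gives a complete criterion for any number of targets:

*Values $P(L_1),\dots,P(L_m)$ at one energy are reproduced by some model if and only if they lie in the convex hull of the curve $\tau\mapsto\big(U(\tau;L_1),\dots,U(\tau;L_m)\big)$.*

Equation (17) can also be inverted. Multiply by $L^3$, differentiate, divide by $L$ and differentiate again:

$$\bar S(L)=P+\tfrac53LP'+\tfrac13L^2P''. \tag{19}$$

Together with (16), this shows that the $A$-dependence at one energy determines $G$ and nothing more. The use of the $A$-dependence to extract a single effective cross section goes back to Ref. [17].

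## 6 Dependence on $A$ and $\nu$

We need a standard crossing argument [16]. Let $L_1<L_2$. Suppose that $\delta(l)\ge0$ for $l<l_*$ and $\delta(l)\le0$ for $l>l_*$, where $l_*<L_2$. The ratio $w_{L_1}/w_{L_2}$ is non-increasing. If $C$ is its value at $l_*$, then $(w_{L_1}-Cw_{L_2})\delta\ge0$ everywhere, and

$$\int w_{L_1}\delta\,dl\ \ge\ C\int w_{L_2}\delta\,dl. \tag{20}$$

Here $C\ge0$, and $C>0$ if $l_*<L_1$.

**Heavier targets.** Let $P(L_1)<1$ be known. Define $\tau_1$ and $f$ by

$$P(L_1)=U(\tau_1;L_1)=1-f\,[1-U(0;L_1)].$$

Then the possible values of $P(L_2)$ fill exactly the interval

$$U(\tau_1;L_2)\ \le\ P(L_2)\ \le\ 1-f\,[1-U(0;L_2)]. \tag{21}$$

For the left side take $\delta=e^{-(l-\tau_1)_+/\lambda}-\bar S$. It is non-negative up to $\tau_1$. Beyond $\tau_1$, the function $e^{l/\lambda}\delta$ is non-increasing by (16). Since $\int w_{L_1}\delta\,dl=0$, there is a zero $l_*\in[\tau_1,L_1)$. Then (20) gives $\int w_{L_2}\delta\,dl\le0$, as required.

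For the right side take $\delta=\bar S-(1-f+fe^{-l/\lambda})$. Now $\delta(0)=0$, and

$$\lambda\,(e^{l/\lambda}\delta)'=e^{l/\lambda}(f-G).$$

Since $G$ is non-decreasing, $\delta$ can change sign only from positive to negative. Again $\int w_{L_1}\delta\,dl=0$, which leaves two cases. If the sign changes before $L_1$, (20) applies. Otherwise $\delta$ vanishes on $[0,L_1]$, so $G\ge f$ and $\delta\le0$ afterwards. In both cases $\int w_{L_2}\delta\,dl\le0$.

The two ends of (21) are reached by the step at $\tau_1$ and by a mixture of steps at zero and infinity. Mixtures of these two models fill the interval.

**Higher energies.** Assume that the histories depend on $\nu$ only through $l/\nu$, as in (2) at fixed $z$. Fix $L$, and define $\tau_1$ by $P(\nu)=U(\tau_1;L)<1$. For $k>1$ the exact range is

$$P(\nu)\ \le\ P(k\nu)\ \le\ U(k\tau_1;L). \tag{22}$$

The left side holds because $\sigma(l/k)\le\sigma(l)$. It is reached by a constant cross section, and the right side is reached by a step.

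To prove the right side, consider first one history with survival probability below one; the case of probability one is trivial. Let $\Sigma(l)=\int_0^l\sigma\,dl'$. Let $\Sigma_0=\sigma_h(l-\tau)_+$ belong to the step with the same survival probability at energy $\nu$. The difference $\Sigma-\Sigma_0$ is non-negative up to $\tau$ and non-increasing afterwards. Equality of the two probabilities forces a zero at some $l_*\in[\tau,L)$. Put

$$\delta_k=e^{-kn\Sigma_0}-e^{-kn\Sigma}=\int_{\Sigma_0}^{\Sigma}kn\,e^{-kns}\,ds,\qquad C'=k\,e^{-(k-1)n\Sigma(l_*)}.$$

Before $l_*$ we have $\Sigma_0\le\Sigma\le\Sigma(l_*)$, and after $l_*$ both inequalities are reversed. In either region $\delta_k\ge C'\delta_1$. Since $kw_L(kl)=w_{L/k}(l)$,

$$U(k\tau;L)-P(k\nu)=\int w_{L/k}\,\delta_k\,dl\ \ge\ C'\int w_{L/k}\,\delta_1\,dl\ \ge\ 0.$$

The last step uses (20) and $\int w_L\delta_1\,dl=0$.

By Jensen's inequality, this bound survives averaging over histories if the map $U(\tau)\mapsto U(k\tau)$ is concave. The slope of this map is $kg(k\tau)/g(\tau)$, where

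$$g(\tau)=\frac{\partial U}{\partial\tau}=\frac1\lambda\int_0^\infty w_L(\tau+s)\,e^{-s/\lambda}\,ds.$$

The function $g$ is decreasing. It is also log-concave, because integrating a log-concave function over one variable preserves log-concavity [18]. Hence $h=-g'/g$ is non-negative and non-decreasing. The logarithmic derivative of the slope is $h(\tau)-kh(k\tau)\le0$, and the slope vanishes for $k\tau\ge L$. The map is therefore concave, which proves (22).

**Extrapolation in energy.** A stronger limit on $\sigma_q$ holds, for any density, if every history is a concave function of $(l/\nu)^p$. All four laws (2) are of this kind. The exponent $\int\sigma n\,dl$ is then concave in $\nu^{-p}$, so $P_A$ is convex in $\nu^{-p}$. It follows that

$$P_A(\nu=\infty)\ \ge\ \frac{k^pP_A(k\nu)-P_A(\nu)}{k^p-1}. \tag{23}$$

At infinite energy only $\sigma_q$ acts. The right side of (23) may therefore replace $P_A$ in the limits on $\sigma_q$.

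## 7 Results

All numbers below follow by direct substitution in the formulas above. We use the published HERMES $\pi^+$ ratios on $^{84}$Kr with their total errors [3], and $\sigma_h=20$ mb as in Ref. [2].

The three Woods–Saxon densities of Ref. [2] have $r_{\rm rms}^2=17.2$, 18.1 and 19.06 fm$^2$. Their peak values of $n$ are 0.171, 0.155 and 0.142 fm$^{-3}$. We take

$$t=1.037\ {\rm fm}^{-2},\qquad n_0=0.172\ {\rm fm}^{-3}.$$

These values cover all three, and every other spherical density with $r_{\rm rms}^2\le19.1$ fm$^2$ and $n\le n_0$.

Absorption in deuterium is largest for a fully formed hadron. Glauber's expression [19] for it is $\sigma_h\langle r^{-2}\rangle_{\rm D}/4\pi$, which is just under 0.05 for $\langle r^{-2}\rangle_{\rm D}\simeq0.3$ fm$^{-2}$. We therefore adopt $P_{\rm D}\ge0.95$ as an input. For a Gaussian error $\Delta R$, the one-sided 95% limit in each bin is

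$$P_A\ge P_{\min}=0.95\,(R_A-1.645\,\Delta R).$$

Table 1 gives the resulting limits. At $\nu=21.93$ GeV they are

$$\bar\tau>2.0\ {\rm fm},\qquad \langle\sigma_q\rangle<9.6\ {\rm mb},\qquad \sigma_q<6.6\ {\rm mb}\ \ \text{if }\sigma_q\text{ does not fluctuate}. \tag{24}$$

Lowering $P_{\rm D}$ by a further 1% raises the last limit by about 0.25 mb. These limits are wider than the fit errors of Refs. [2, 6], because those errors refer to one assumed law and (24) covers all laws.

Any additional loss of hadrons, for example through parton energy loss, leaves the limits valid. Feeding of a bin by secondary hadrons is absent from (1) and would weaken them. It is expected to be small for $z\gtrsim0.4$ [9], so Table 1 also includes two bins in that region.

Equation (23) indicates why the fitted $\sigma_q$ depends on $p$. As an illustration only, we take the central values at 8.11 and 21.93 GeV, put $P_{\rm D}=1$, and ignore the change of the $z$ and $Q^2$ distributions between the bins. Then $P_A(\infty)\ge0.943$ for $p=1$ and $P_A(\infty)\ge0.875$ for $p=2$. Applying (6) to a constant cross section, with $\gamma=1/6$ and $1/3$, gives $\sigma_q\lesssim1.3$ mb and $3.0$ mb respectively. The fits of Ref. [6] give zero for $p=1$ and 1.7–2.4 mb for $p=2$.

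Table 2 gives the predictions (21) for $^{131}$Xe and $^{208}$Pb. We use $\lambda=4$ fm and $d=2.70$, 3.13 and 3.65 for Kr, Xe and Pb, corresponding to $r_{\rm rms}=4.18$ fm for krypton and $L\propto A^{1/3}$. For xenon the half-width of the whole allowed interval is 0.02–0.025, which is comparable to the experimental errors. Unlike Table 1, this table relies on the approximation of uniform nuclei.

## 8 Conclusions

- The Two-Scale Model was extended to all non-decreasing cross sections with arbitrary fluctuations. Equation (5) gives the exact range of the mean cross section allowed by one measurement.
- Inequality (6) relates NA to the formation length for every nuclear density. In the optical form it is optimal for the quantities it contains.
- Within the absorption picture, the reduced initial cross section found in Ref. [2] does not depend on the growth law, the formation-time formula or the choice among nuclear densities. At $\nu\simeq22$ GeV its mean is below $\sigma_h/2$, and it is below $\sigma_h/3$ if it does not fluctuate. No positive lower limit follows without further assumptions.
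- Smooth growth gives exactly the same attenuation as sudden formation with a collision-induced component.
- For uniform nuclei, the allowed values on any number of targets form the convex hull of the curve (18). Equations (21) and (22) give the exact ranges for a heavier target and for a higher energy.

**Table 1.** Limits at 95% confidence for $\pi^+$ on $^{84}$Kr, bin by bin. Each limit is rounded in the conservative direction.

| Bin | $R_A$ [3] | $P_{\min}$ | $\bar\tau$ (fm), Eq. (11) | $\langle\sigma_q\rangle$ (mb), Eq. (12) | $\sigma_q$ (mb), Eq. (13) |
|---|---|---|---|---|---|
| $\nu=8.11$ GeV | $0.691\pm0.026$ | 0.615 | $>0.8$ | $<15.2$ | $<14.9$ |
| $\nu=14.00$ GeV | $0.798\pm0.017$ | 0.731 | $>1.7$ | $<10.6$ | $<7.5$ |
| $\nu=17.97$ GeV | $0.821\pm0.018$ | 0.751 | $>1.9$ | $<9.8$ | $<6.8$ |
| $\nu=21.93$ GeV | $0.850\pm0.032$ | 0.757 | $>2.0$ | $<9.6$ | $<6.6$ |
| $z=0.55$ | $0.758\pm0.023$ | 0.684 | $>1.3$ | $<12.5$ | $<9.6$ |
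| $z=0.65$ | $0.748\pm0.028$ | 0.666 | $>1.2$ | $<13.2$ | $<10.7$ |

**Table 2.** Range of predictions of all models for uniform nuclei. The inputs are the central krypton values at $\nu=8.11$, 14.00 and 21.93 GeV, with $P_{\rm D}=1$.

| $P_{\rm Kr}$ | $\tau_1$ (fm) | $P_{\rm Xe}$ | $P_{\rm Pb}$ |
|---|---|---|---|
| 0.691 | 2.51 | 0.63–0.67 | 0.57–0.64 |
| 0.798 | 3.86 | 0.74–0.78 | 0.67–0.77 |
| 0.850 | 4.65 | 0.79–0.84 | 0.72–0.83 |
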